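\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{slantedbody}{\medskipamount}{\medskipamount}{\slshape}{}
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{uprightbody}{\medskipamount}{\medskipamount}{\upshape}{}
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}

\theoremstyle{slantedbody}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{uprightbody}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{fct}[thm]{Standard facts}

\newcommand{\A}{\mathcal{A}_C}
\newcommand{\B}{\mathcal{B}_C}
\newcommand{\Aperp}{(\mathcal{A}_C)^\perp}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
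\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\lra}{\longrightarrow}

\title[Auslander classes, towers, and injective hulls]
{Covers by Auslander classes via countable towers and injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Enochs and Holm showed that the Auslander class of a semidualizing
  module gives a perfect cotorsion pair, and that the Auslander and
  Bass classes are preenveloping. We give a short proof from textbook
  homological algebra. Precovers are obtained as countable inverse
  limits, and minimality comes from injective hulls.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\noindent
A semidualizing module $C$ over a commutative noetherian ring $R$
determines two equivalent categories of modules, the Auslander class
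$\A$ and the Bass class $\B$; see Foxby \cite{Foxby}, Avramov--Foxby
\cite{AF}, and Christensen \cite{LWC}. The purpose of this paper is to
give an elementary proof of the following results of Enochs--Holm
\cite[thms.\,3.11 and 3.12]{EH}. They appear below as Theorems
\eqref{thm:A} and \eqref{thm:B}, with no further hypotheses on $R$
or~$C$.

\begin{thmA}
  The classes $\A$ and $\Aperp$ form a cotorsion pair, and every
  $R$--module has an $\A$--cover and an $\Aperp$--envelope. Every
  $R$--module also has an $\A$--preenvelope.
\end{thmA}

\begin{thmB}
  Every $R$--module has a $\B$--preenvelope.
\end{thmB}

\noindent
The proof in \cite{EH} shows that $\A$ and $\B$ are Kaplansky classes
and then applies theorems of Enochs--L\'opez-Ramos \cite{ELR}.
Holm--J{\o}rgensen \cite{HJ09} found a shorter deduction using duality
pairs, which Huang \cite{Huang} also follows. It rests on the purity
criteria of \cite{HJ08} and Rada--Saor\'{\i}n \cite{RS}, and the
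criterion for perfect cotorsion pairs in \cite{HJ08} is itself derived
from \cite{ELR}. A third possibility is to write the two classes as
orthogonal classes, as in the work of Bennis et al.\ \cite{BDGO,BEGO},
and to apply the theorems of Eklof--Trlifaj \cite{ET00,ET01}. On each
of these routes the general theorems contain two substantial
arguments: a cardinality argument, which leads to precovers, and the
transfinite argument of Enochs \cite[sec.\,2.2]{Xu}, which makes
approximations minimal.

\medskip
\noindent
We remove both arguments. For precovers, we build a tower of
surjections $\cdots\to M_1\to M_0=M$ which are killed by the Tor
functors that define $\A$. These functors commute with products, so
one long exact sequence shows that $\varprojlim M_n$ lies in $\A$. For
minimality, we pass from $\A$ to $\B$ and split off an injective
summand; both the cover and the envelope then inherit their minimality
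from an ordinary injective hull. The proof uses no purity, cardinal
estimates, or ordinal-indexed constructions, and the only existence
theorem for approximations that it quotes is the one for injective
hulls. We do not treat the extensions to semidualizing complexes and
bimodules in \cite{HJ09,Huang}.

\medskip
\noindent
Several ingredients are borrowed. We claim no novelty for the
orthogonal descriptions in \eqref{prp:test}; compare \cite{BDGO,BEGO}.
Universal extensions are familiar from Bongartz \cite{Bongartz}.
Proposition \eqref{prp:preenvelope} and the last paragraph of the
proof of \eqref{prp:precover} are the countable cases of
\cite[thm.\,10 and prop.\,18]{ET01}. The statement of
\eqref{prp:precover} follows from \cite{ET00}. The closest relatives
of its proof that we know are the countable towers used by Positselski
\cite{Pos} for cotorsion pairs induced by ring homomorphisms, and by
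Krause \cite{Krause} for dual Brown representability. Discarding
summands of the kernel of a precover is standard once a cover is known
to exist \cite[cor.\,1.2.8]{Xu}, and the use of endomorphisms with
essential kernel is classical \cite{FU}. The passage from precovers to
preenvelopes in \eqref{prp:envelope} is a form of Salce's pushout
\cite{Salce}, and the transfer of preenvelopes from $\B$ to $\A$ is in
\cite[thm.\,3.7]{Huang}. Whatever we need from these sources is proved
below.

\section{Preliminaries}

\noindent
This section fixes the terminology and lists the facts that we take
for granted.

\begin{stp}
  The ring $R$ is commutative and noetherian, and all modules and
  functors are taken over $R$. The module $C$ is \emph{semidualizing}:
  it is finitely generated, the homothety map $R\to\Hom(C,C)$ is
  bijective, and $\Ext^{>0}(C,C)=0$. We abbreviate $\Hom(C,-)$ to
  $(-)_*$. If $N'\subseteq N$, we regard $N'_*$ as a submodule
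  of~$N_*$.
\end{stp}

\begin{dfn}
  Let $\eta_M\colon M\to(C\otimes M)_*$ and
  $\varepsilon_N\colon C\otimes N_*\to N$ be the unit and counit of
  the adjunction. The \emph{Auslander class} $\A$ consists of the
  modules $M$ such that $\eta_M$ is bijective and
  \[
    \Tor_{>0}(C,M)=0=\Ext^{>0}(C,C\otimes M).
  \]
  The \emph{Bass class} $\B$ consists of the modules $N$ such that
  $\varepsilon_N$ is bijective and
  \[
    \Ext^{>0}(C,N)=0=\Tor_{>0}(C,N_*).
  \]
\end{dfn}

\noindent
Foxby's equivalence is immediate from this definition.

\begin{lem} \label{lem:Foxby}
  The functor $(-)_*\colon\B\to\A$ is an equivalence of categories.
\end{lem}

\begin{proof}
  Let $M\in\A$. Since
  $\varepsilon_{C\otimes M}\circ(C\otimes\eta_M)=1$, the map
  $\varepsilon_{C\otimes M}$ is bijective. The vanishing conditions
  for $C\otimes M\in\B$ are those for $M\in\A$, because
  $(C\otimes M)_*\cong M$. Symmetrically, $N\in\B$ implies $N_*\in\A$.
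  So the adjunction restricts to these classes, where its unit and
  counit are invertible.
\end{proof}

\begin{dfn}
  For a class $\cF$ of modules, let $\cF^\perp$, ${}^\perp\cF$, and
  $\cF^\top$ be the classes on which $\Ext^1(F,-)$, $\Ext^1(-,F)$, and
  $\Tor_1(F,-)$, respectively, vanish for all $F\in\cF$.

  A map $\varphi\colon F\to M$ with $F\in\cF$ is an
  \emph{$\cF$--precover} if all maps from modules in $\cF$ to $M$
  factor through it. It is an \emph{$\cF$--cover} if, in addition,
  $\varphi f=\varphi$ forces $f\colon F\to F$ to be invertible.
  \emph{Preenvelopes} and \emph{envelopes} are defined dually. By the
  long exact Ext sequence, a surjection $F\to M$ with $F\in\cF$ and
  kernel in $\cF^\perp$ is a precover; such precovers are called
  \emph{special}.

  One calls $(\cF,\cG)$ a \emph{cotorsion pair} if $\cG=\cF^\perp$ and
  $\cF={}^\perp\cG$, and a \emph{perfect} one if, moreover, all modules
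  have $\cF$--covers and $\cG$--envelopes.
\end{dfn}

\begin{fct} \label{facts}
  We use the following; a general reference is \cite{EJ}.
  \begin{itemize}
  \item[(a)] For $E$ injective there is a natural isomorphism
    \[
      \Ext^1(M,\Hom(T,E))\cong\Hom(\Tor_1(T,M),E).
    \]
  \item[(b)] For $S$ finitely generated, $\Tor_j(S,-)$ commutes with
    products and $\Ext^j(S,-)$ commutes with direct limits, since $S$
    has a resolution by finitely generated free modules.
  \item[(c)] Every module has an injective hull. By Baer's criterion,
    the union of a chain of injective submodules of a module is
    injective.
  \item[(d)] If $B\subseteq E$ is an injective hull, then an
    endomorphism of $E$ which maps $B$ bijectively onto $B$ is
    invertible. Indeed, its kernel meets $B$ trivially and so is zero;
    its image is then a direct summand containing~$B$.
  \end{itemize}
\end{fct}

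\section{Towers of universal extensions} \label{sec:towers}

\noindent
In this section we construct precovers and preenvelopes by two dual
procedures. The module $C$ plays no role.

\begin{stp} \label{stp:S}
  Let $\cS$ be a set of finitely generated modules such that each
  $S\in\cS$ has a syzygy in $\cS$, that is, there is an exact sequence
  $0\to S'\to P\to S\to0$ with $P$ projective and $S'\in\cS$. Thus
  \[
    \Tor_2(S,-)\cong\Tor_1(S',-)\quad\text{and}\quad
    \Ext^2(S,-)\cong\Ext^1(S',-).
  \]
  Put $T=\bigoplus_{S\in\cS}S$.
\end{stp}

\begin{prp} \label{prp:precover}
  Let $\cF=\cS^\top$. Then $(\cF,\cF^\perp)$ is a cotorsion pair, and
  every module $M$ has a special $\cF$--precover.
\end{prp}

\begin{proof}
  Let $J$ be an injective cogenerator and put $Q=\Hom(T,J)$. By
  \eqref{facts}(a) we have $\cF={}^\perp\{Q\}$. Hence $Q\in\cF^\perp$
  and ${}^\perp(\cF^\perp)=\cF$, which is the first assertion.

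  \medskip
  \noindent
  Put $M_0=M$. Given $M_n$, let $\Lambda_n=\Ext^1(M_n,Q)$ and choose
  an extension
  \[
    0\lra Q^{\Lambda_n}\lra M_{n+1}\stackrel{p_n}{\lra}M_n\lra0
  \]
  whose class in
  $\Ext^1(M_n,Q^{\Lambda_n})\cong\Ext^1(M_n,Q)^{\Lambda_n}$ is
  $(\xi)_{\xi\in\Lambda_n}$. Its pullback along $p_n$ splits, so
  $\Ext^1(p_n,Q)=0$. By \eqref{facts}(a) we get $\Tor_1(S,p_n)=0$ for
  all $S\in\cS$, and then $\Tor_2(S,p_n)=0$ by \eqref{stp:S}.

  \medskip
  \noindent
  Let $F=\varprojlim M_n$, and let $\sigma$ be the endomorphism
  $(x_n)\mapsto(p_n(x_{n+1}))$ of $\Pi=\prod_{n\geqslant0}M_n$. As the
  $p_n$ are surjective, so is the projection $F\to M$, and the
  sequence
  \[
    0\lra F\lra\Pi\xrightarrow{\;1-\sigma\;}\Pi\lra0
  \]
  is exact. For $S\in\cS$ and $j=1,2$ the functor $\Tor_j(S,-)$
  commutes with products and kills each $p_n$, so it kills $\sigma$.
  The first and last maps in the exact sequence
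  \[
    \Tor_2(S,\Pi)\to\Tor_2(S,\Pi)\to\Tor_1(S,F)\to
    \Tor_1(S,\Pi)\to\Tor_1(S,\Pi)
  \]
  are therefore identities. Hence $F\in\cF$.

  \medskip
  \noindent
  It remains to see that $K=\Ker(F\to M)$ lies in $\cF^\perp$. Write a
  given $G\in\cF$ as $P/L$ with $P$ projective; we must extend any map
  $L\to K$ to $P$. Such a map is a compatible family
  $f_n\colon L\to M_n$ with $f_0=0$. We define compatible extensions
  $g_n\colon P\to M_n$, starting with $g_0=0$. Given $g_n$, lift it to
  $g'\colon P\to M_{n+1}$. Then $f_{n+1}-g'|_L$ has values in
  $Q^{\Lambda_n}$, and it extends to $g''\colon P\to Q^{\Lambda_n}$
  because $\Ext^1(G,Q^{\Lambda_n})=0$. Put $g_{n+1}=g'+g''$. The
  family $(g_n)$ is the required map $P\to K$.
\end{proof}

\begin{prp} \label{prp:preenvelope}
  Every module $N$ has an $\cS^\perp$--preenvelope.
\end{prp}

\begin{proof}
  Put $N_0=N$. Given $N_n$, let $\Gamma_n=\Ext^1(T,N_n)$ and choose an
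  extension
  \[
    0\lra N_n\stackrel{i_n}{\lra}N_{n+1}\lra T^{(\Gamma_n)}\lra0
  \]
  with class $(\xi)_{\xi\in\Gamma_n}$. Its pushout along $i_n$ splits,
  so $\Ext^1(T,i_n)=0$, and hence $\Ext^1(S,i_n)=0$ for $S\in\cS$. By
  \eqref{facts}(b), the module $B=\bigcup_nN_n$ lies in $\cS^\perp$.
  If $B'\in\cS^\perp$, then $\Ext^1(T^{(\Gamma_n)},B')=0$ for all $n$.
  So any map $N\to B'$ extends successively to $N_1,N_2,\ldots$, and
  thus to~$B$.
\end{proof}

\section{Covers and envelopes from injective hulls} \label{sec:main}

\noindent
We first show that Section \ref{sec:towers} applies to the Auslander
and Bass classes. We then make the approximations minimal and deduce
the theorems.

\begin{prp} \label{prp:test}
  There is a set $\cS$ as in \eqref{stp:S} with $\A=\cS^\top$ and
  $\B=\cS^\perp$.
\end{prp}

\begin{proof}
  Choose a resolution $\cdots\to P_1\to P_0\to C\to0$ by finitely
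  generated free modules. As $C$ is semidualizing, the complex
  \[
    X=\quad 0\lra R\lra\Hom(P_0,C)\lra\Hom(P_1,C)\lra\cdots,
  \]
  in which $1\in R$ maps to the augmentation $P_0\to C$, is exact.
  Index it so that $X^0=R$; each later term is a finite direct sum of
  copies of $C$. Since the $P_i$ are finitely generated and free,
  $X\otimes M$ and $\Hom(X,N)$ are the complexes
  \begin{gather*}
    0\lra M\lra\Hom(P_0,C\otimes M)\lra\Hom(P_1,C\otimes M)\lra\cdots,\\
    \cdots\lra P_1\otimes N_*\lra P_0\otimes N_*\lra N\lra0,
  \end{gather*}
  with augmentations induced by $\eta_M$ and $\varepsilon_N$.
  Consequently,
  \begin{align*}
    M\in\A&\iff\Tor_{>0}(C,M)=0\text{ and $X\otimes M$ is exact},\\
    N\in\B&\iff\Ext^{>0}(C,N)=0\text{ and $\Hom(X,N)$ is exact}.
  \end{align*}
  For $i\geqslant1$ the module $Z_i=\Coker(X^{i-1}\to X^i)$ has the
  resolution $0\to X^0\to\cdots\to X^i\to Z_i\to0$. If
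  $\Tor_{>0}(C,M)=0$, respectively $\Ext^{>0}(C,N)=0$, then the terms
  of $X$ are acyclic for $-\otimes M$, respectively $\Hom(-,N)$. The
  resolution then computes the derived functors, so for $j>0$ we have,
  respectively,
  \[
    \Tor_j(Z_i,M)\cong\mathrm{H}^{i-j}(X\otimes M),\qquad
    \Ext^j(Z_i,N)\cong\mathrm{H}_{i-j}(\Hom(X,N)).
  \]
  Thus $\A$ is defined by the vanishing of $\Tor_{>0}(Z,-)$, and $\B$
  by that of $\Ext^{>0}(Z,-)$, for $Z=C,Z_1,Z_2,\ldots$. Resolve each
  of these modules by finitely generated free modules, and let $\cS$
  consist of the modules and all the resulting syzygies.
\end{proof}

\noindent
Fix such a set $\cS$ from now on.

\begin{lem} \label{lem:hull}
  Let $B\in\B$ and let $B\subseteq E$ be an injective hull.
  \begin{itemize}
  \item[\textup{(a)}] One has $E\in\B$, and both $E_*$ and $E_*/B_*$
    lie in $\A$.
  \item[\textup{(b)}] If a submodule $K\subseteq E_*$ lies in
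    $\Aperp$, then so does $E_*/K$.
  \end{itemize}
\end{lem}

\begin{proof}
  (a) Clearly $E\in\cS^\perp=\B$. Also $E/B\in\B$, since
  $\Ext^1(S,E/B)\cong\Ext^2(S,B)=0$ for $S\in\cS$. As $\Ext^1(C,B)=0$,
  we have $E_*/B_*\cong(E/B)_*$. Now apply Lemma \eqref{lem:Foxby}.

  (b) Let $A\in\A$ and let $A'$ be a syzygy of $A$. Then $A'\in\A$,
  since $\Tor_1(S,A')\cong\Tor_2(S,A)=0$ for $S\in\cS$. Hence
  $\Ext^2(A,K)\cong\Ext^1(A',K)=0$. Moreover, $\Ext^1(A,E_*)=0$ by
  \eqref{facts}(a). It follows that $\Ext^1(A,E_*/K)=0$.
\end{proof}

\begin{prp} \label{prp:cover}
  Every module $M$ has a special $\A$--precover which is an
  $\A$--cover.
\end{prp}

\begin{proof}
  By \eqref{prp:precover}, \eqref{prp:test}, and \eqref{lem:Foxby},
  there is a special $\A$--precover $\varphi\colon B_*\to M$ with
  $B\in\B$. Let $K$ be its kernel. Call a submodule $I\subseteq B$
  \emph{redundant} if $I$ is injective and $I_*\subseteq K$. The union
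  of a chain of redundant submodules is redundant, by \eqref{facts}(c)
  and because $C$ is finitely generated. So Zorn's lemma gives a
  maximal one, $I$. Write $B=I\oplus B'$. Then
  $K=I_*\oplus(K\cap B'_*)$, so $\varphi$ restricts to a special
  precover $B'_*\to M$. Replacing $B$ by $B'$, we may assume that $0$
  is the only redundant submodule.

  \medskip
  \noindent
  Let $f\colon B_*\to B_*$ satisfy $\varphi f=\varphi$, and let
  $B\subseteq E$ be an injective hull. The map $1-f\colon B_*\to K$
  extends to a map $E_*\to K\subseteq B_*$, because $E_*/B_*\in\A$ by
  \eqref{lem:hull}(a). By \eqref{lem:Foxby} the extension is $t_*$ for
  some $t\colon E\to B$. Thus
  \[
    f=(1-t|_B)_*\quad\text{and}\quad t_*(E_*)\subseteq K.
  \]
  We claim that $\Ker t$ is essential in $E$. If a submodule
  $L\subseteq E$ meets $\Ker t$ trivially, then so does an injective
  hull $H\subseteq E$ of $L$. Hence $t$ maps $H$ isomorphically onto
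  $t(H)$, and $t(H)_*=t_*(H_*)\subseteq K$. So $t(H)$ is redundant,
  which forces $H=0$ and $L=0$.

  \medskip
  \noindent
  The endomorphism $x\mapsto x-t(x)$ of $E$ is the identity on the
  essential submodule $\Ker t$, so it is bijective by
  \eqref{facts}(d). As $t$ has values in $B$, we have $x-t(x)\in B$ if
  and only if $x\in B$. Therefore $1-t|_B$ is an automorphism of $B$,
  and $f$ is invertible.
\end{proof}

\begin{prp} \label{prp:envelope}
  Every module $M$ has an $\Aperp$--envelope.
\end{prp}

\begin{proof}
  Take a cover $\varphi\colon B_*\to M$ as in \eqref{prp:cover}, with
  $B\in\B$ and kernel $K\in\Aperp$, and let $B\subseteq E$ be an
  injective hull. Identify $M$ with $B_*/K$. In the exact sequence
  \[
    0\lra M\stackrel{\mu}{\lra}E_*/K\lra E_*/B_*\lra0,
  \]
  the middle term is in $\Aperp$ and the right term is in $\A$, by
  \eqref{lem:hull}. Hence $\mu$ is an $\Aperp$--preenvelope.

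  \medskip
  \noindent
  Let $g$ be an endomorphism of $E_*/K$ with $g\mu=\mu$. Since
  $\Ext^1(E_*,K)=0$, it lifts to an endomorphism $h$ of $E_*$. For
  $x\in B_*$ we have $h(x)-x\in K$, so $h$ restricts to an
  endomorphism $f$ of $B_*$ with $\varphi f=\varphi$. As $\varphi$ is
  a cover, $f$ is invertible, and so $h(K)=f(K)=K$. By
  \eqref{lem:Foxby} we can write $h=e_*$ and $f=b_*$, where $e$ is an
  endomorphism of $E$ extending an automorphism $b$ of $B$. Then $e$
  is invertible by \eqref{facts}(d). Thus $h$ is an automorphism with
  $h(K)=K$, and $g$ is invertible.
\end{proof}

\begin{thm} \label{thm:A}
  The pair $(\A,\Aperp)$ is a perfect cotorsion pair, and every module
  has an $\A$--preenvelope.
\end{thm}

\begin{proof}
  It is a cotorsion pair by \eqref{prp:precover} and \eqref{prp:test},
  and it is perfect by \eqref{prp:cover} and \eqref{prp:envelope}.

  Given $M$, choose a $\B$--preenvelope $\beta\colon C\otimes M\to B$,
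  using \eqref{prp:preenvelope} and \eqref{prp:test}. Each module in
  $\A$ is isomorphic to $B'_*$ for some $B'\in\B$. By adjunction, each
  map $M\to B'_*$ has the form $\gamma_*\eta_M$ with
  $\gamma\colon C\otimes M\to B'$, and $\gamma$ factors through
  $\beta$. Hence $\beta_*\eta_M\colon M\to B_*$ is an
  $\A$--preenvelope.
\end{proof}

\begin{thm} \label{thm:B}
  Every module has a $\B$--preenvelope.
\end{thm}

\begin{proof}
  Combine \eqref{prp:preenvelope} and \eqref{prp:test}.
\end{proof}

\noindent
The application to Gorenstein dimensions follows just as in \cite{EH}.

\begin{cor}
  Suppose that $R$ is a Cohen--Macaulay local ring with a dualizing
  module. Then every module has a cover and a preenvelope by the
  modules of finite Gorenstein projective (equivalently, Gorenstein
  flat) dimension, and a preenvelope by the modules of finite
  Gorenstein injective dimension.
\end{cor}

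\begin{proof}
  When $C$ is dualizing, these two classes are $\A$ and $\B$,
  respectively, by Enochs--Jenda--Xu \cite{EJX}. Apply Theorems
  \eqref{thm:A} and \eqref{thm:B}.
\end{proof}

\end{document}
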